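\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\newtheoremstyle{athm}{}{}{\itshape}{}{\scshape}{}{.5em}{\thmnote{#3}}
\theoremstyle{athm}
\newtheorem*{athm}{}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\qqq}{\mathfrak{q}}
\newcommand{\arr}{\rightarrow}
\newcommand{\mt}{\mapsto}
\newcommand{\se}{\subseteq}

\begin{document}

\title[Higher pre-Bloch groups and homology of $\GL_n$]
{Higher pre-Bloch groups and homology of $\GL_n$: a short proof}
\author{Claude}
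\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Mirzaii says that over an algebraically closed field $F$
the group $H_{n+1}(\GL_n(F),\GL_{n-1}(F);\z/l\z)$ vanishes if and only
if the higher pre-Bloch group $\ppp_n(F)$ has the expected reduction
modulo $l$. We give a short proof that both conditions hold for all
$n\ge 2$. So far this was known through the theory of cellular
$E_\infty$-algebras. Our proof uses two complexes of lines and
elementary group homology.
\end{abstract}

\maketitle

\section*{Introduction}

The pre-Bloch group $\ppp(F)$ of an infinite field $F$ is generated by
configurations of four points of $\pp^1$, subject to the five-term
relation. For algebraically closed $F$ it governs the third homology of
$\SL_2(F)$ through the Bloch--Wigner exact sequence, and Dupont and Sah
showed that it is divisible \cite{dupont-sah1982}.

Configurations of $n+2$ points of $\pp^{n-1}$ lead in the same way to
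groups $\ppp_n(F)$, with $\ppp_2(F)=\ppp(F)$. They were proposed by
Loday \cite[Section 4.4]{loday1987} and studied by Mirzaii, whose main
theorem \cite[Thm. 3.4]{mirzaii2007} is the equivalence of the two
statements below. We prove it by proving both of them.

\begin{athm}[{\bf Theorem \ref{main}.}]
Suppose that $F$ is algebraically closed, $n\ge 2$ and $l\ge 1$. Then
both of the following hold, and in particular they are equivalent.
\par {\rm (i)} The map $H_m(\GL_{n-1};\z/l)\arr H_m(\GL_n;\z/l)$ is
injective when $m=n$ and surjective when $m=n+1$.
\par {\rm (ii)} The group $\ppp_n(F)\otimes\z/l$ is isomorphic to $\z/l$
for odd $n$ and is trivial for even $n$.
\end{athm}

The original proof of the equivalence analyzes the second page of the
spectral sequence of generic configurations. It draws on the stability
arguments of \cite{mirzaii2005} and on the rank three computations of
\cite{mirzaii2008}. As we read it, the step from (i) to (ii) in rank $n$
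also needs (ii) in rank $n-2$. Later Galatius, Kupers and
Randal-Williams used cellular $E_\infty$-algebras to prove that
$H_q(\GL_n,\GL_{n-1};\z/l)=0$ for $q<5n/3$. This contains (i), and they
obtained (ii), which is \cite[Conj. 3.5]{mirzaii2007}, from Mirzaii's
theorem \cite[Section 1.3]{gkrw2025}. So what is new here is the proof,
not the statement.

Our route is as follows. For $n\ge3$ the homology of $\GL_n$ with
coefficients in the Steinberg module, reduced modulo a prime, vanishes
in degrees at most two. This gives (i), and (i) gives (ii). In these
last two steps we work relative to $\GL_{n-1}$, which makes nearly all
the relevant terms vanish on the first page. The few that remain are
handled by an explicit $d^1$, and no higher differential is computed.

We need no $E_\infty$-algebras, no $K$-theory, no stability theorem and
no result of \cite{gkrw2025, mirzaii2005, mirzaii2007, mirzaii2008}.
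Besides textbook group homology \cite{brown1982} we quote three
classical facts: the presentation and basis of the Steinberg module,
Suslin's lemma on affine groups, and the divisibility of $\ppp_2(F)$.
The last two also enter the original proof.

Several ideas come from elsewhere. Relative spectral sequences and
conjugation arguments like Lemma \ref{zero} belong to Quillen's method
for homological stability (compare \cite{rww2017}). The complex $D_\ast$
below is the Orlik--Solomon algebra \cite{orlik-solomon1980} of
projective space, and over finite fields it appears in Lusztig's work
\cite{lusztig1974}; see \cite{xu2026} for a recent account. The
induction in Proposition \ref{steinberg} follows the pattern of Ash,
Putman and Sam \cite{aps2018}, whose theorem covers $n\ge 6$, and
resolutions of the kind used in our induction occur in
\cite{mnp2020, mpp2025}. The role of the tensor square of the Steinberg
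module was discovered in \cite{gkrw2025}. Lemma \ref{bottom}(i), which
we prove directly, is part of the rank three case of their Theorem C.

Section \ref{spectral} sets up the complexes and their spectral
sequences. Section \ref{pre-bloch} expresses $\ppp_n(F)$ modulo a prime
in terms of a first homology group. Section \ref{st} treats the
Steinberg module, and Section \ref{finite} contains the proof of the
theorem.

\subsection*{Notation}
Throughout, $F$ is algebraically closed, $\GL_n=\GL_n(F)$, $T=F^\ast$
and $\z/l=\z/l\z$. We fix a finite prime field $k$. Homology has
coefficients in $k$ unless others are shown after a semicolon. Since $T$
is divisible, $H_1(T)=0$, and hence
\[
H_1(T^n)=0, \qquad H_2(T^n)=H_2(T)^n, \qquad H_1(\GL_2)=T\otimes k=0.
\]
We embed $\GL_{n-1}$ in $\GL_n$ by $g\mt\diag(g,1)$ and put
\[
R_n^q=H_q(\GL_n,\GL_{n-1}) \ \ (n\ge1), \qquad R_0^q=H_q(\{1\}).
\]
Thus $R_1^0=R_1^1=R_2^1=0$ and $R_1^2=H_2(T)$.

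Suppose that a subgroup $G'\se G$ fixes an element $\xi$ of a
$k[G]$-module $N$. For $z\in H_q(G')$ we write $z\otimes\xi$ for the
image of $z$ in $H_q(G;N)$ under the coefficient map $1\mt\xi$. By
\cite[III.8.1]{brown1982},
\begin{equation}\label{inner}
z\otimes\xi=gzg^{-1}\otimes g\xi \qquad (g\in G).
\end{equation}

\section{The complexes and their spectral sequences}\label{spectral}

Let $V$ be an $F$-vector space of dimension $n$. A {\it word} is a
finite, possibly empty, sequence $x_1\cdots x_p$ of lines in $V$. A
nonzero vector stands for the line it spans. Words are multiplied by
concatenation and graded by length, so our degrees exceed those of
\cite{mirzaii2007} by one. The differential
$\partial(x_1\cdots x_p)=\sum_i(-1)^{i-1}x_1\cdots\widehat{x_i}\cdots x_p$
is a graded derivation. In particular, for a line $x$,
\begin{equation}\label{cone}
\partial(xw)=w-x\,\partial w.
\end{equation}

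Let $C_p(V)$ be the free abelian group on the words of length $p$ in
which any $n$ or fewer letters are independent. For $V\ne0$ the complex
$C_\ast(V)$ is exact. Indeed, if $c$ is a cycle and $x$ lies outside the
finitely many proper subspaces spanned by letters occurring in $c$, then
$c=\partial(xc)$. The same applies to $C_\ast(V)\otimes k$.

Our first complex $K_\ast(V)$ is the part of $C_\ast(V)\otimes k$ in
degrees $0\le p\le n$. It has the independent words as a basis. The only
homology of $K_\ast(F^n)$ is
\[
M_n:=\ker(\partial:K_n(F^n)\arr K_{n-1}(F^n)).
\]

Our second complex $D_\ast(V)$ is the $k$-vector space on all words,
modulo the dependent words and their boundaries. These span an ideal, so
$D_\ast(V)$ is a differential graded algebra. For $V\neq0$ it is exact,
by (\ref{cone}). The relation $\partial(xyx)=0$ shows that $xy=-yx$. The
independent faces of a dependent word all span the same subspace.
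Therefore, for $Y=D$ as well as for $Y=K$,
\begin{equation}\label{span}
Y_p(V)=\bigoplus_{W\se V,\ \dim W=p}Y_p(W).
\end{equation}

Put $\St(V)=D_n(V)$ and $\St_n=\St(F^n)$. This is the Lee--Szczarba
presentation of the Steinberg module over $k$
\cite[Section 3]{lee-szczarba1976}. The Solomon--Tits theorem
\cite[IV.5]{brown1989} says that the words $u(e_1\cdots e_n)$, with $u$
upper unitriangular, form a basis of $\St_n$. Each $u$ is uniquely a
product of block matrices
$\left(\begin{smallmatrix}1_p&\ast\\0&1_{n-p}\end{smallmatrix}\right)
\diag(u_1,u_2)$, and the first factors permute the complements of $F^p$
simply transitively. So for every subspace $W\se V$, multiplication
gives Reeder's decomposition \cite[Prop. 1.1]{reeder1991}
\begin{equation}\label{reeder}
\bigoplus_{W':\ W\oplus W'=V}\St(W)\otimes\St(W')\simeq\St(V).
\end{equation}

For a nonnegative complex $Y_\ast$ of $G$-modules, the bar chains of $G$
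with coefficients in $Y_\ast$ form a double complex. It has a spectral
sequence $E^1_{p,q}=H_q(G;Y_p)\Rightarrow H_{p+q}(G;Y_\ast)$
\cite[VII.5]{brown1982}. Now let $n\ge2$, and let $Y$ be $K$ or $D$.
Divide the double complex of $(\GL_n,Y_\ast(F^n))$ by that of
$(\GL_{n-1},Y_\ast(F^{n-1}))$, and denote the spectral sequence of the
quotient by $E(Y)$.

\begin{lem}\label{relative}
The spectral sequence $E(Y)$ lies in the columns $0\le p\le n$, where
\[
E^1_{p,q}(K)=\bigoplus_{i+j=q}H_i(T^p)\otimes R^j_{n-p},\qquad
E^1_{p,q}(D)=\bigoplus_{i+j=q}H_i(\GL_p;\St_p)\otimes R^j_{n-p}.
\]
Moreover,
\par {\rm (i)} $E(D)$ converges to zero,
\par {\rm (ii)} $H_1(\GL_n;M_n)$ embeds in the degree $n+1$ part of the
abutment of $E(K)$,
\par {\rm (iii)} the differential from $E^1_{n,2}(K)=H_2(T)^n$ to
$E^1_{n-1,2}(K)=H_2(T)$ is $(z_1,\dots,z_n)\mt\sum_i(-1)^{i-1}z_i$.
\end{lem}
\begin{proof}
By (\ref{span}) and Shapiro's lemma,
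$H_q(\GL_n;Y_p(F^n))=H_q(P;Y_p(F^p))$, where $P$ is the stabilizer of
$F^p$. Suslin's lemma states that over an infinite field the inclusion
\[
\GL_{n-p}\se
\begin{pmatrix}1_p&\ast\\0&\GL_{n-p}\end{pmatrix}=\ker(P\arr\GL_p)
\]
is an isomorphism on homology with trivial coefficients
(\cite[Thm. 1.9]{suslin1985}, \cite[Thm. 1.11]{ns1990}). Comparing
Lyndon--Hochschild--Serre spectral sequences over $\GL_p$, we may thus
replace $P$ by $\GL_p\times\GL_{n-p}$. For $p<n$ the same holds
compatibly in rank $n-1$, so
\[
E^1_{p,q}(Y)=H_q(\GL_p\times\GL_{n-p},\ \GL_p\times\GL_{n-p-1};\ Y_p(F^p)).
\]
For $p=n$ we get $H_q(\GL_n;Y_n(F^n))$. As $K_p(F^p)=k[\GL_p/T^p]$, the
K\"unneth formula gives the stated terms.

(i) Both $D_\ast(F^n)$ and $D_\ast(F^{n-1})$ are exact.

(ii) By (\ref{cone}), $w\mt e_nw$ is a $\GL_{n-1}$-equivariant
null-homotopy of the inclusion $K_\ast(F^{n-1})\arr K_\ast(F^n)$. Hence
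$H_{n+1}(\GL_n;K_\ast(F^n))=H_1(\GL_n;M_n)$ injects into the homology of
the quotient.

(iii) We have $E^1_{n-1,2}(K)=H_2(T^n,T^{n-1})$, which the last
coordinate identifies with $H_2(T)$. The $i$-th face of $e_1\cdots e_n$
is carried to $e_1\cdots e_{n-1}$ by the permutation that moves the
$i$-th coordinate to the last place. By (\ref{inner}) this face induces
$(z_1,\dots,z_n)\mt z_i$.
\end{proof}

\begin{lem}\label{zero}
The differential $E^1_{1,q}(D)\arr E^1_{0,q}(D)=R_n^q$ vanishes on the
summand $H_0(T)\otimes R^q_{n-1}$.
\end{lem}
\begin{proof}
We may assume $q\ge1$. Put $G=\GL_n$, $B=\diag(\GL_{n-1},1)$ and
$A=\diag(1,\GL_{n-1})$. The map in question is
$H_q(A,A\cap B)\arr H_q(G,B)$, induced by inclusion. For a subgroup
$\Gamma\se G$ let $I(\Gamma)$ be the kernel of the augmentation
$k[\Gamma B/B]\arr k$. Then
$H_q(\Gamma,\Gamma\cap B)=H_{q-1}(\Gamma;I(\Gamma))$, naturally in
$\Gamma$.

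Let $Z$ be the copy of $\GL_2$ acting on $e_1,e_n$, and let $s\in Z$
exchange these two vectors. The group $A=sBs^{-1}$ fixes the coset $sB$.
So the inclusion $I(A)\se I(G)$ extends to the $A$-map
\[
k[AB/B]\arr I(G),\qquad aB\mt aB-sB.
\]
By Shapiro's lemma, every class in the image of our map therefore has
the form $z\otimes\xi$, with $z\in H_{q-1}(A\cap B)$ and
$\xi=B-sB\in I(Z)$. Since $A\cap B$ commutes with $Z$, it acts trivially
on $I(Z)$, and by (\ref{inner}) the class $z\otimes\xi$ depends only on
the image of $\xi$ in $H_0(Z;I(Z))$. But this group is $R_2^1=0$.
\end{proof}

\section{The pre-Bloch groups}\label{pre-bloch}

\begin{dfn}[{\cite[Section 2]{mirzaii2007}}]
The $n$-th pre-Bloch group of $F$ is
$\ppp_n(F)=H_0(\GL_n;\partial C_{n+2}(F^n))$.
\end{dfn}

For $n=2$ the cross-ratio identifies this with the classical group
$\ppp(F)$. The following theorem \cite[Thm. 5.1]{dupont-sah1982} is used
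once, in Lemma \ref{rank2}.

\begin{thm}[Dupont--Sah]\label{ds}
For algebraically closed $F$ the group $\ppp_2(F)$ is divisible.
\end{thm}

The basis of $C_{n+1}(F^n)$ is a single $\GL_n$-orbit, with the group $T$
of scalar matrices as stabilizer. So inclusion induces a map
\[
\varepsilon:\ppp_n(F)\arr H_0(\GL_n;C_{n+1}(F^n))=\z .
\]
It sends the boundary of every basis word to
$\sum_{i=1}^{n+2}(-1)^{i-1}$, which is $1$ for odd $n$ and $0$ for even
$n$. Writing $\qqq_n=\ker(\varepsilon)$, we get
\begin{equation}\label{split}
\ppp_n(F)\simeq
\begin{cases}
\qqq_n\oplus\z & \text{for odd $n$,}\\
\qqq_n & \text{for even $n$.}
\end{cases}
\end{equation}

\begin{lem}\label{pn}
For $n\ge2$ we have $H_1(\GL_n;M_n)\simeq\qqq_n\otimes k$.
\end{lem}
\begin{proof}
The exact complex $C_\ast(F^n)$ consists of free abelian groups, so
\[
0\arr\partial C_{n+2}(F^n)\otimes k\arr C_{n+1}(F^n)\otimes k
\overset{\partial}{\arr} M_n\arr0
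\]
is exact. Passing to homology we obtain the exact sequence
\[
0=H_1(T)\arr H_1(\GL_n;M_n)\arr\ppp_n(F)\otimes k
\overset{\varepsilon\otimes 1}{\longrightarrow}k.
\]
As $\varepsilon$ is zero or split surjective, the kernel of
$\varepsilon\otimes1$ is $\qqq_n\otimes k$.
\end{proof}

\section{Homology with Steinberg coefficients}\label{st}

Set $S_n^q=H_q(\GL_n;\St_n)$ and $Q_n^q=H_q(\GL_n;\St_n\otimes\St_n)$.
In rank one both groups equal $H_q(T)$. We study them by means of the
exact complex $D_\ast(F^n)\otimes\St_n$, beginning with $n=2$.

\begin{lem}\label{rank2}
We have $S_2^0=S_2^1=Q_2^1=0$ and $Q_2^0\simeq k$. The map
$H_2(T^2)\arr S_2^2$, $z\mt z\otimes e_1e_2$, is surjective.
\end{lem}
\begin{proof}
By (\ref{reeder}), $xy\mt x\otimes xy$ is an isomorphism
$K_2(F^2)\arr D_1(F^2)\otimes\St_2$. So $D_\ast(F^2)\otimes\St_2$ takes
the form
\[
0\arr\St_2\otimes\St_2\arr K_2(F^2)\arr\St_2\arr0,
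\]
with the natural projection on the right. The kernel of this projection
is $M_2$, because $\partial$ is injective on $\St_2$. Thus
$\St_2\otimes\St_2\simeq M_2$, and $Q_2^1\simeq\ppp_2(F)\otimes k=0$ by
Lemma \ref{pn} and Theorem \ref{ds}.

The group $Q_2^0=H_0(\GL_2;M_2)$ is spanned by the class of
$\partial(x_1x_2x_3)$ for any three distinct lines. This class maps to
$1-1+1=1$ in $H_0(\GL_2;K_2(F^2))=k$, so $Q_2^0\arr k$ is bijective. The
remaining claims follow from $H_1(T^2)=0$ and the exact sequence
\[
H_2(T^2)\arr S_2^2\arr Q_2^1\arr H_1(T^2)\arr S_2^1\arr Q_2^0
\overset{\sim}{\arr}k\arr S_2^0\arr0.\qedhere
\]
\end{proof}

\begin{lem}\label{bottom}
{\rm (i)} $\dim_kQ_3^0\le1$.
\par {\rm (ii)} For $n\ge2$, the map
$Q_n^0\arr H_0(\GL_n;D_{n-1}(F^n)\otimes\St_n)$ induced by
$\partial\otimes1$ is surjective.
\end{lem}
\begin{proof}
(i) Fix a line $x$. By (\ref{reeder}), $\St_3$ is the sum of the spaces
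$x\,\St(W)$ over the planes $W$ not containing $x$. Any two such planes
have a line $y$ in common. Applying (\ref{reeder}) to $y$ in both planes,
we see that $\St_3\otimes\St_3$ is spanned by tensors $xyu\otimes xyv$ of
independent words.

After a change of basis, and possibly an exchange of $x$ and $y$ in both
factors, we have $xyu=a:=e_1e_2e_3$, and $v$ is one of
\[
v_1=e_3,\qquad v_2=e_2+e_3,\qquad v_3=e_1+e_2+e_3.
\]
So $Q_3^0$ is spanned by the classes $c_r$ of $a\otimes e_1e_2v_r$,
$r=1,2,3$. The relation $\partial(v_ra)=0$ reads
\[
a=v_re_2e_3+e_1v_re_3+e_1e_2v_r,
\]
and exactly $r$ of the words on the right are independent. Substitute
this in the second factor of $a\otimes a$. Each of the $r$ terms has
class $c_r$: if $e_i$ occurs in $v_r$ and $i\neq3$, then exchanging $e_i$
and $e_3$ takes the $i$-th term to $(-a)\otimes(-e_1e_2v_r)$. Hence
$c_1=2c_2=3c_3$. Since $2$ or $3$ is invertible in $k$, the claim
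follows.

(ii) For a hyperplane $W$ and $b\in\St_n$, let $b_W\in\St(W)$ be the
$W$-component of $\partial b$ in (\ref{span}). By (\ref{reeder}) we can
write $b=\sum_jx_jb_j$ with $b_j\in\St(W)$ and lines $x_j\not\se W$. Then
$b_W=\sum_jb_j$ by (\ref{cone}). The pointwise stabilizer of $W$ is
transitive on the lines outside $W$. So for $a\in\St(W)$ the tensors
$a\otimes b$ and $a\otimes x_1b_W$ have the same class in the
coinvariants. In particular this class is zero if $b_W=0$.

Now take any $a\in D_{n-1}(F^n)$ and $b\in\St_n$. Choose a line $y$
outside the finitely many hyperplanes $W$ with $b_W\ne0$. Then
\[
\partial(ya)\otimes b=a\otimes b-y\,\partial a\otimes b.
\]
Every independent word in $y\,\partial a$ spans a hyperplane containing
$y$, so the last term vanishes in the coinvariants.
\end{proof}

\begin{prp}\label{steinberg}
If $n\ge3$ and $q\le2$, then $S_n^q=0$.
\end{prp}
\begin{proof}
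By (\ref{span}) and (\ref{reeder}), the $\GL_n$-module
$D_p(F^n)\otimes\St_n$ is induced from the module
$(\St_p\otimes\St_p)\otimes\St_{n-p}$ over $\GL_p\times\GL_{n-p}$. So the
exact complex $D_\ast(F^n)\otimes\St_n$ gives a spectral sequence
\[
E^1_{p,q}=\bigoplus_{i+j=q}Q_p^i\otimes S^j_{n-p}\Rightarrow0,
\qquad E^1_{0,q}=S_n^q.
\]
It suffices to show that no nonzero differential arrives at $(0,q)$ for
$q\le2$. The possible sources are $(1,0)$, $(2,0)$, $(3,0)$, $(1,1)$,
$(2,1)$ and $(1,2)$. We use induction on $n$, together with Lemma
\ref{rank2}.

In the bottom row, $E^1_{p,0}=0$ for $1\le p\le n-2$, since
$S^0_{n-p}=0$. By Lemma \ref{bottom}(ii) the map
$E^1_{n,0}\arr E^1_{n-1,0}$ is surjective. For $n=3$ it goes from
$Q_3^0$ to $Q_2^0\simeq k$, so it is bijective by Lemma \ref{bottom}(i).
Thus in all cases $E^2_{p,0}=0$ for $p=1,2,3$.

In the next row, $E^1_{1,1}=E^1_{2,1}=0$, because $Q_1^1=Q_2^1=0$ and
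$S_m^1=0$ for $m<n$.

Finally $E^1_{1,2}=S^2_{n-1}$, which is zero for $n\ge4$. For $n=3$ the
differential $S_2^2\arr S_3^2$ is induced by multiplication by $e_1$. By
Lemma \ref{rank2} its image is spanned by classes $z\otimes e_1e_2e_3$,
where $z\in H_2(T)$ comes from a single factor of $T^3$. That factor
commutes with the copy of $\GL_2$ acting on the other two coordinates.
Since $S_2^0=0$, these classes vanish by (\ref{inner}).
\end{proof}

\section{Homology with finite coefficients}\label{finite}

We now read off the first half of the theorem from $E(D)$ and the second
half from $E(K)$.

\begin{prp}\label{stability}
If $n\ge2$ and $q\le n+1$, then $R_n^q=0$.
\end{prp}
\begin{proof}
By induction, and because $R_1^0=R_1^1=0$, we may assume that
\begin{equation}\label{hyp}
R_m^j=0\quad\text{for $1\le m<n$ and $j\le m$.}
\end{equation}
Since $E(D)$ converges to zero and $E^1_{0,q}(D)=R_n^q$, it suffices to
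show that $d^p:E^p_{p,q+1-p}(D)\arr E^p_{0,q}(D)$ vanishes for all
$p\ge1$.

Let $p=1$. The summand $H_i(T)\otimes R_{n-1}^{q-i}$ of $E^1_{1,q}(D)$ is
zero for $i=1$, and by (\ref{hyp}) also for $i\ge2$. So $d^1=0$ by Lemma
\ref{zero}.

Let $p\ge2$. The summands of $E^1_{p,q+1-p}(D)$ have the form
$S_p^i\otimes R^j_{n-p}$ with $i+j\le n-p+2$. In a nonzero summand
$i\ge2$, by Lemma \ref{rank2} and Proposition \ref{steinberg}. Then
$j\le n-p$, and (\ref{hyp}) forces $p=n$, $j=0$ and $i=2$. So only
$E^1_{n,2}(D)=S_n^2$ remains, and it is zero for $n\ge3$ by Proposition
\ref{steinberg}.

For $n=2$ we show that $E^2_{2,2}(D)=0$. The projection
$K_\ast\arr D_\ast$ is the identity in degree one. So by Lemma
\ref{relative}(iii) the composite
\[
H_2(T)^2\arr S_2^2\overset{d^1}{\longrightarrow}E^1_{1,2}(D)=H_2(T)
\]
is $(z_1,z_2)\mt z_1-z_2$. The first map is surjective by Lemma
\ref{rank2}. It kills the pairs $(z,z)$, since (\ref{inner}) gives
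\[
(z,0)\otimes e_1e_2=(0,z)\otimes e_2e_1=-(0,z)\otimes e_1e_2.
\]
Hence $d^1$ is injective on $S_2^2$.
\end{proof}

\begin{prp}\label{divisible}
For $n\ge2$ the group $\qqq_n$ is divisible.
\end{prp}
\begin{proof}
In total degree $n+1$, the page $E^1(K)$ consists of the groups
$H_i(T^p)\otimes R^j_{n-p}$ with $i+j=n-p+1$. For $p\le n-2$ they vanish
by Proposition \ref{stability}. For $p=n$ there is only $H_1(T^n)=0$. The
remaining term $E^1_{n-1,2}(K)$ is the image of $d^1$, by Lemma
\ref{relative}(iii). So the abutment is zero in degree $n+1$, and Lemmas
\ref{relative}(ii) and \ref{pn} give
$\qqq_n\otimes k\simeq H_1(\GL_n;M_n)=0$. This holds for every finite
prime field $k$.
\end{proof}

\begin{thm}\label{main}
Suppose that $F$ is algebraically closed, $n\ge 2$ and $l\ge 1$. Then
both of the following hold, and in particular they are equivalent.
\par {\rm (i)} The map $H_m(\GL_{n-1};\z/l)\arr H_m(\GL_n;\z/l)$ is
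injective when $m=n$ and surjective when $m=n+1$.
\par {\rm (ii)} The group $\ppp_n(F)\otimes\z/l$ is isomorphic to $\z/l$
for odd $n$ and is trivial for even $n$.
\end{thm}
\begin{proof}
By the long exact sequence of the pair, (i) says that
\[
H_{n+1}(\GL_n,\GL_{n-1};\z/l)=0.
\]
For prime $l$ this is contained in Proposition \ref{stability}. The
general case follows by induction on $l$ from the coefficient sequences
$0\arr\z/a\arr\z/ab\arr\z/b\arr0$. Statement (ii) follows from
(\ref{split}) and Proposition \ref{divisible}.
\end{proof}

\begin{rem}
The assumption $n\ge2$ is implicit in \cite[Thm. 3.4]{mirzaii2007} and
cannot be dropped. For $n=1$ the definition gives $\ppp_1(F)=\z$, so (ii)
holds. But (i) fails for every prime $l$ other than the characteristic of
$F$, because then $H_2(F^\ast;\z/l)\simeq\z/l$.
\end{rem}

\end{document}
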